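\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\gfd}{\mathsf{gfd}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fin}{\hfill$\blacksquare$}

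\title{Stratifying Homomorphisms and Matrix Semi-Invariants in Characteristic $p>3n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the ring of $\SL_n\times\SL_n$-invariants of $m$-tuples of $n\times n$ matrices is generated in a degree that is bounded independently of $m$.
In characteristic $p$ this is false for $p\le n$, and it has been known to be true above a threshold of order $n^6$.
We prove it for all $p>3n$. Hence the true threshold is linear in $n$.
The proof stratifies a space of homomorphisms by rank and compares weights on each stratum.

Moreover, we bound the degrees of the relations and of all higher syzygies independently of $m$, and we obtain corresponding results for semi-invariants of quivers along any ray of weights.
\end{abstract}

{\noindent\footnotesize Keywords: Modular invariant theory; Matrix semi-invariants; Degree bounds; Quivers; Good filtrations

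\medskip
\noindent MSC2020: 13A50, 16G20, 20G10

}

\section{Introduction}
The group $\SL_n\times\SL_n$ acts on $m$-tuples of $n\times n$ matrices by simultaneous left and right multiplication.
Its polynomial invariants are called \emph{matrix semi-invariants}.
We work over an algebraically closed field $\kk$ and always assume that $n\ge2$.
Let $\beta(n,m)$ be the least number such that the ring of matrix semi-invariants is generated in degrees at most $\beta(n,m)$.
In characteristic zero, Weyl's polarization theorem gives $\beta(n,m)\le\beta(n,n^2)$ for all $m$.
Weyl's theorem fails in positive characteristic, which leads to the following question.

\begin{problem}\label{prob}
For which characteristics $p>0$ does $\beta(n,m)$ stay bounded as $m\to\infty$?
\end{problem}

Some condition on $p$ is necessary.
Setting the last matrix equal to the identity maps the semi-invariants of $m+1$ matrices onto the conjugation invariants of $m$ matrices.
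Domokos, Kuzmin, and Zubkov \cite{DKZ} showed that for $p\le n$ the latter ring needs a generator of degree at least $m$.
So $\beta(n,m)$ is unbounded for $p\le n$.

Derksen and Makam proved that $\beta(n,m)\le n^6$ in characteristic zero \cite{DM1} and that $\beta(n,m)\le mn^4$ in every characteristic \cite{DM2}.
The closest earlier work on Problem~\ref{prob} is their version of Weyl's theorem in large characteristic \cite{DM3}.
It gives a bound independent of $m$ once $p$ exceeds an explicit threshold of order $n^6$.

We show that a linear threshold suffices.

\begin{theorem}\label{thm:main}
For every $n$ there is a number $\beta(n)$ such that $\beta(n,m)\le\beta(n)$ for all $m$ and in every characteristic $p>3n$.
\end{theorem}

Together with \cite{DKZ}, this locates the threshold in Problem~\ref{prob} up to a factor of $3$.

The proof works for arbitrary quivers.
Let $Q$ be a finite quiver, let $\alpha$ be a dimension vector, and let $\sigma$ be an integral weight.
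Let $R_d$ be the space of semi-invariants of weight $d\sigma$ on the representations of dimension $\alpha$, and put $R=\bigoplus_{d\ge0}R_d$.

\begin{theorem}\label{thm:quiver}
Given $n$ and $N$, there are numbers $\beta_0,\beta_1,\beta_2,\ldots$ with the following properties.
Suppose that $\max_v\alpha_v\le n$, that $\sum_v\alpha_v=N$, and that $p>3n$.
\begin{enumerate}
\item[(a)] The ring $R$ is generated by the spaces $R_d$ with $d\le\beta_0$.
\item[(b)] Suppose that $Q$ has no oriented cycles.
Let $S$ be the polynomial ring on a finite set of homogeneous generators of $R$ with degrees between $1$ and $\beta_0$.
Then $\Tor_i^S(R,\kk)$ vanishes in degrees above $\beta_i$, for every $i\ge1$.
\end{enumerate}
The numbers $\beta_i$ do not depend on the arrows of $Q$, on $\sigma$, or on $p$.
\end{theorem}

For the quiver with two vertices and $m$ parallel arrows, with $\alpha=(n,n)$ and $\sigma=(1,-1)$, the space $R_d$ consists of the matrix semi-invariants of degree $nd$.
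So Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:quiver}(a).

\begin{remark}
We do not decide Problem~\ref{prob} for the primes $n<p\le3n$.
Also, our $\beta(n)$ is computable but far from polynomial.
For the very large primes covered by \cite{DM3}, the degree bound given there is much better than ours.\fin
\end{remark}

Several ingredients of the proof are known.
Homomorphisms between two representations were used to describe the diagonal of a moduli space by Ellingsrud and Str{\o}mme \cite{ES} and by King and Walter \cite{KW}.
Kernels obtained by partially compactifying a group action appear in the work of Ballard, Diemer, and Favero \cite{BDF}.
Weight estimates for local cohomology along strata go back to Van den Bergh \cite{VdB} and Teleman \cite{Tel}.
The factorization of a multiplication map into one step per block is modeled on McKay's propagation theorem \cite{McK}, as presented by Ikenmeyer \cite{Ike}.

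\subsubsection*{Organization of the paper}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:quiver} from a vanishing theorem for group cohomology.
Section~\ref{sec:step} contains the main estimate, which concerns a single multiplication step and is stated in Section~\ref{subsec:overview}.
Section~\ref{sec:induction} iterates this estimate and proves the vanishing theorem.
Section~\ref{sec:constants} discusses the constants.

\section{Reduction to a vanishing theorem}\label{sec:reduction}
Fix $Q$, $\alpha\neq0$, $\sigma$, and $p$ as in Theorem~\ref{thm:quiver}.
A \emph{space} is a family $A=(A_v)$ of vector spaces, indexed by the vertices, with $\dim A_v\le\alpha_v$.
For spaces $A$ and $B$ we put
\[
\Hom_0(A,B)=\bigoplus_v\Hom(A_v,B_v),\qquad
\Hom_1(A,B)=\bigoplus_{v\to v'}\Hom(A_v,B_{v'}),
\]
where the second sum runs over the arrows.
Let $\cO(A)$ be the coordinate ring of $\Hom_1(A,A)$, and let
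\[
G(A)=\prod_v\GL(A_v),\quad L(A)=\bigotimes_v(\det A_v)^{-\sigma_v},\quad \sigma(A)=\sum_v\sigma_v\dim A_v.
\]
The \emph{scalars of $A$} are the elements of $G(A)$ that act on all $A_v$ by the same scalar.
They act trivially on $\cO(A)$ and with weight $-\sigma(A)$ on $L(A)$.
We write $R(A)_d=(\cO(A)\otimes L(A)^d)^{G(A)}$.

Fix a space $V$ of dimension $\alpha$ and put $\cO=\cO(V)$ and $L=L(V)$.
Then $R_d=R(V)_d$.
We may assume that $\sigma(V)=0$, because otherwise $R_d=0$ for $d>0$.

Let $G$ be a product of general linear groups.
A $G$-module is \emph{good} if it is a direct sum of finite dimensional modules that are filtered by dual Weyl modules $\nabla(\la)$.
We use the following facts.
\begin{itemize}
\item Good modules have no higher cohomology. Tensor products, direct summands, and restrictions to Levi subgroups of good modules are good. See \cite[Ch.~II.4]{Jan}; the statements on tensor products and restrictions are due to Wang, Donkin, and Mathieu.
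\item $\Sym^k(E\otimes F^*)$ is a good $\GL(E)\times\GL(F)$-module \cite{ABW}.
\end{itemize}
In particular $\cO(A)$ is good.
The \emph{size} of a finite dimensional $G$-module is the largest $\ell^1$-norm of its weights.
Complexes are graded cohomologically, and $\RG(G,-)$ denotes derived invariants.

\begin{definition}\label{def:test}
A \emph{test complex of width at most $X$} is a bounded complex $\cT$ of $G(V)$-equivariant $\cO$-modules, concentrated in degrees $\le0$, whose terms are direct sums of modules $L^x\otimes\cO$ with $0\le x\le X$.

A \emph{splitting} $\pi$ is a decomposition $V=A^1\oplus\cdots\oplus A^r$ into nonzero spaces, called \emph{blocks}, with $\sigma(A^i)=0$.
Put $G_\pi=\prod_iG(A^i)$.
Restriction to block diagonal representations gives a map $\cO\to\cO_\pi=\bigotimes_i\cO(A^i)$.
For a list $\bd=(d_1,\ldots,d_r)$ of positive integers, called \emph{levels}, we define
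\[
\cT_\pi(\bd)=(\cT\otimes_\cO\cO_\pi)\otimes L(A^1)^{d_1}\otimes\cdots\otimes L(A^r)^{d_r}.
\]
For a bounded complex $\mathcal M$ of $G_\pi$-modules, $h_w(\mathcal M)$ denotes the supremum of all $q$ such that $H^q(G_\pi,\mathcal M\otimes F)\ne0$ for some finite dimensional good $G_\pi$-module $F$ of size at most $w$.\fin
\end{definition}

The terms of $\cT_\pi(\bd)$ are good, so we always have
\begin{equation}\label{eq:trivial}
h_w(\cT_\pi(\bd))\le0.
\end{equation}

Let $\cE_e=[R_e\otimes\cO\to L^e\otimes\cO]$ be the multiplication map, viewed as a complex in degrees $-1$ and $0$.
For integers $b\ge1$, $0\le x\le b$, and $t\ge0$ we put
\[
\cT^t=L^x\otimes\cE_{e_0}\otimes_\cO\cdots\otimes_\cO\cE_{e_t},\qquad e_l=2\cdot3^lb.
\]
This is a test complex of width at most $x+(3^{t+1}-1)b\le3^{t+1}b$.
We call $\bd$ \emph{$t$-admissible} if each $d_i$ has the form $3^{a_i}b$ with $a_i\ge t$.

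\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
For all integers $r\ge1$ and $c,w\ge0$ there are $t_0$ and $b_0$, depending only on $n,N,r,c,w$, such that
\[
h_w(\cT^t_\pi(\bd))\le-c
\]
whenever $t\ge t_0$, $b\ge b_0$, $0\le x\le b$, the splitting $\pi$ has $r$ blocks, and $\bd$ is $t$-admissible.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quiver} from Theorem~\ref{thm:vanishing}]
Fix $c$. Apply Theorem~\ref{thm:vanishing} with $r=1$, $w=0$, $t=t_0$, and $d_1=3^tb$, and put $a=4\cdot3^t-1$.
Let $T$ be the tensor product over $R$ of the complexes of graded modules $[R_{e_l}\otimes R(-e_l)\to R]$ for $0\le l\le t$.
The part of $T$ in internal degree $ab+x$ is the complex of invariants of $\cT^t\otimes L^{d_1}$.
The terms of the latter complex are good, so for $b\ge b_0$ we obtain
\begin{equation}\label{eq:T}
H^q(T)_D=0\qquad\text{for $q>-c$ and $ab\le D\le ab+b$.}
\end{equation}

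(a) Take $c=1$. For $D\ge a\max(a,b_0)$ choose $b=\lfloor D/a\rfloor$.
Then \eqref{eq:T} with $q=0$ says that $R_D=\sum_lR_{e_l}R_{D-e_l}$, and we have $0<e_l<D$.
So we can take $\beta_0=a\max(a,b_0)$.

(b) Take $c=i+1$.
For a bounded complex $M$ of $R$-modules, the elements of $R_e$ with $e>0$ act as zero on the cohomology of $M\otimes^{\mathbf L}_S\kk$.
Hence this cohomology does not lose any class when $M$ is mapped to the cone of $R_e\otimes M(-e)\to M$.
It follows that $\Tor_i^S(R,\kk)$ embeds in $H^{-i}(T\otimes_S^{\mathbf L}\kk)$.
By the Koszul resolution of $\kk$, this group vanishes in degree $D$ if $H^q(T)_{D'}=0$ for all $q\ge-i$ and $D-i\beta_0\le D'\le D$.
This condition follows from \eqref{eq:T} with $b=\lfloor(D-i\beta_0)/a\rfloor$, as soon as $b\ge\max(b_0,a+i\beta_0)$.
\end{proof}

\section{A single multiplication step}\label{sec:step}
\subsection{Overview}\label{subsec:overview}
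Fix a splitting $\pi$, levels $\bd$, a test complex $\cT$, and a block $A$ of $\pi$. Let $d$ be the level of $A$.
Let $B=A\oplus\bar B$ be a space with $\sigma(\bar B)=0$. We allow $\bar B=0$.
Restricting semi-invariants to block diagonal representations gives a map $R(B)_{2d}\to R(\bar B)_{2d}\otimes R(A)_{2d}$, and hence a map
\begin{equation}\label{eq:mu}
\mu:R(B)_{2d}\otimes\cT_\pi(\bd)\longrightarrow R(\bar B)_{2d}\otimes\cT_\pi(\bd^+).
\end{equation}
Here $\bd^+$ arises from $\bd$ by raising the level of $A$ to $3d$.
Let $\cD$ be the cone of $\mu$.

A \emph{refinement} $(\pi',\bd')$ is obtained by splitting $A$ into two blocks $K$ and $I$, with levels $d$ and $3d$ respectively.

\begin{proposition}\label{pro:step}
For all integers $c,w\ge0$ there are nonnegative integers $s$, $w'$, $d_0$, depending only on $n,N,c,w$, with the following property.
If $d\ge d_0$ and $\cT$ has width at most $3d$, then
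\[
h_w(\cD)\le\max\Big\{-c,\ \ h_{w'}(\cT_\pi(\bd))-1,\ \ \max_{(\pi',\bd')}h_{w'}(\cT_{\pi'}(\bd'))+s\Big\},
\]
where the inner maximum runs over the refinements.
\end{proposition}

To prove this, we realize $\mu$ as the restriction from all homomorphisms $A\to B$ to the injective ones.
The cone is then assembled from the strata of smaller rank.
The zero homomorphism gives the second term of the maximum.
The other strata whose kernel $K$ has $\sigma(K)=0$ give the third term.
The strata with $\sigma(K)\neq0$ contribute only in degrees $\le-c$.

We say that a complex is \emph{built from} a family of complexes if it arises from them by extensions, direct sums, and increasing unions.
If no member of the family has cohomology above degree $q$, then neither does the complex built from them.

\subsection{Good filtration dimension}
Let $G$ be a product of general linear groups and let $M$ be a finite dimensional $G$-module.
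Let $\gfd M$ be the least $g\ge0$ such that $H^i(G,M\otimes\nabla(\la))=0$ for all $i>g$ and all $\la$.
The module $M$ is good if and only if $\gfd M=0$ \cite[II.4.16]{Jan}.

The dominant weights of $\ell^1$-norm at most $w$ form a finite saturated set.
The injective hulls of finite dimensional modules in the corresponding truncated category are finite dimensional and good \cite[Ch.~II.A]{Jan}.
Therefore \emph{$M$ has a right resolution of length $\gfd M$ by finite dimensional good modules whose size is at most that of $M$}.
Tensoring two such resolutions shows that $\gfd$ is subadditive on tensor products.

The next lemma is a form of a bound of Friedlander and Parshall \cite{FP}.
We include the argument because we need it for singular weights and without an additive constant.

\begin{lemma}\label{lem:gfd}
Let $G=\prod_i\GL_{n_i}$ with $1\le n_i\le n$.
Suppose that, for each $i$, either $M$ or $M^*$ is a homogeneous polynomial $\GL_{n_i}$-module of degree $u_i$.
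\begin{enumerate}
\item[(a)] We have $\gfd M\le\sum_i(n_i-1)u_i/(p-1)$.
\item[(b)] If all coordinates of all weights of $M$ have absolute value at most $n$, then $M$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to composition factors and using the inverse transpose, we may assume that $M$ is a simple $\GL_\nu$-module $M_\la$ whose highest weight $\la$ is a partition, with $\nu\le n$.
We first show that
\begin{equation}\label{eq:linkage}
\gfd M_\la\le\sum_{i<l}\Big\lfloor\frac{\la_i-\la_l+l-i}p\Big\rfloor.
\end{equation}

The function $g(z)=\frac12(\lfloor z/p\rfloor+\lceil z/p\rceil)$ is odd and nondecreasing, and $g(z+p)=g(z)+1$.
For any weight $\la$ put $z_i=\la_i-i$ and $\ell(\la)=\sum_{i<l}\big(g(z_i-z_l)-\frac12\big)$.
For dominant $\la$, this number lies between $0$ and the right hand side of \eqref{eq:linkage}.

By the strong linkage principle \cite[II.6.13]{Jan}, the highest weights of the composition factors of $\nabla(\la)/M_\la$ arise from $\la$ by one or more moves
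\[
(z_i,z_l)\mapsto(z_l+kp,\ z_i-kp),\qquad i<l,\quad z_i-z_l>kp.
\]
Such a move lowers the term of the pair $(i,l)$ by $2(g(z_i-z_l)-k)\ge1$.
For a third index $j$, consider the sum of the two terms that pair $j$ with $i$ or $l$.
It is unchanged if $j<i$ or $j>l$.
If $i<j<l$, it drops by $2\big(g(z_i-z_j)-g(z_l+kp-z_j)\big)\ge0$.
So each move lowers $\ell$ by at least $1$.
Induction with the sequence $0\to M_\la\to\nabla(\la)\to\nabla(\la)/M_\la\to0$ gives $\gfd M_\la\le\ell(\la)$, which proves \eqref{eq:linkage}.

In case (b) all numerators in \eqref{eq:linkage} are less than $2n<p$.
For (a), the terms with a given $i$ add up to at most
\[
\sum_{j=1}^{\nu-1}\Big\lfloor\frac{\la_i+j}p\Big\rfloor\le\frac{\nu-1}{p-1}\sum_{j=1}^{p-1}\Big\lfloor\frac{\la_i+j}p\Big\rfloor\le\frac{\nu-1}{p-1}\,\la_i .
\]
The last step uses $\sum_{j=0}^{p-1}\lfloor(\la_i+j)/p\rfloor=\la_i$.
\end{proof}

\subsection{Stratifying the homomorphisms}
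Fix a finite dimensional good $G_\pi$-module $F$ of size at most $w$.
We regard $B$ as a separate space, with the action of $G(B)$ only, and put $\hat G=G_\pi\times G(B)$.
Let $\mathcal K$ be the Koszul complex, in degrees $\le0$, of the equations
\[
\varphi X-X'\varphi=0\quad\text{in }\Hom_1(A,B),
\]
where $X\in\Hom_1(A,A)$, $X'\in\Hom_1(B,B)$, and $\varphi\in H:=\Hom_0(A,B)$. Then
\[
\cC=\mathcal K\otimes_{\cO(A)}\cT_\pi(\bd)\otimes F\otimes L(B)^{2d}
\]
is a bounded complex of $\hat G$-equivariant free $\kk[H]$-modules. We view it as a complex of sheaves on $H$.

The group $\hat G$ has finitely many orbits $\Omega$ on $H$, given by the ranks of the maps $\varphi_v$.
Let $M_\Omega$ be the derived $\hat G$-invariants of the local cohomology of $\cC$ along the locally closed set $\Omega$.

\subsubsection{The data attached to an orbit}
Choose $\varphi\in\Omega$. Write $A=K\oplus I$ and $B=I\oplus C$ so that $\varphi$ is zero on $K$ and the identity on $I$.
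Since $\sigma(A)=\sigma(B)=0$, we can put
\[
\delta=\sigma(K)=\sigma(C).
\]
The normal space of $\Omega$ at $\varphi$ is $\cN=\Hom_0(K,C)$. Its dimension $\kappa$ is at most $N^2$.
We have $\Omega=\hat G/P$ with $P=G_\varphi\ltimes U$. Here $G_\varphi$ is the product of $G(K)$, $G(I)$, $G(C)$, and the groups of the other blocks, and $U=U_1\times U_2$ is the product of the vector groups
\[
U_1=\Hom_0(I,K),\qquad U_2=\Hom_0(C,I).
\]
Note that $\dim U\le N^2$.

By \cite[I.4.27]{Jan}, and since $p$ is odd, there is an equivariant isomorphism
\[
H^\bullet(U_i,\kk)\cong\Lambda\Big(\bigoplus_{r\ge0}U_i^{*(r)}\Big)\otimes\Sym\Big(\bigoplus_{r\ge1}U_i^{*(r)}\Big),
\]
where $(r)$ denotes the Frobenius twist.
The exterior generators have degree $1$ and the symmetric generators have degree $2$.
Give $U_i^{*(r)}$ the weight $p^r$, and let $H^q(U_i)_u$ be the part of degree $q$ and weight $u$.
It can be nonzero only if
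\begin{equation}\label{eq:U}
q\le\dim U_i+2u/p.
\end{equation}

Let $(\pi',\bd')$ be obtained by replacing $A$ with $K$ at level $d$ and $I$ at level $3d$.
The formulas of Definition~\ref{def:test} and the bound \eqref{eq:trivial} remain valid when $\delta\ne0$ or when $K$ or $I$ is zero.
Thus $G_\varphi=G_{\pi'}\times G(C)$. Put
\[
\cS=\cT_{\pi'}(\bd')\otimes\cO(C)\otimes L(C)^{2d}.
\]
If $\delta\ne0$, we give $\cS$ the zero differential.

Finally, let $F_y\subseteq F$ be the subspace on which the scalars of $K$ have weight $y$.
It is a good $G_{\pi'}$-module, and it is zero unless $|y|\le w$.
We write $\mathsf D^j\cN=(\Sym^j\cN^*)^*$.

\subsubsection{The contribution of an orbit}

\begin{claim}\label{cla:pieces}
$M_\Omega$ is built from the complexes
\begin{equation}\label{eq:piece}
\RG(G_\varphi,\cS\otimes E)[-(\kappa-k+q_1+q_2)],
\end{equation}
where $E$ runs over the finite dimensional modules
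\begin{align*}
E={}&F_y\otimes\Lambda^k\Hom_1(K,C)^*\otimes\det\cN\otimes\mathsf D^j\cN\\
&\otimes\Sym^{f_1}\Hom_1(I,K)^*\otimes\Sym^{f_2}\Hom_1(C,I)^*\\
&\otimes H^{q_1}(U_1)_{u_1}\otimes H^{q_2}(U_2)_{u_2}
\end{align*}
with $|y|\le w$ and all other indices nonnegative.
\end{claim}

\begin{proof}
The orbit $\Omega$ is smooth, so the local cohomology sheaf of $\cO_H$ along $\Omega$ lives in degree $\kappa$ only.
The annihilators of the powers of the ideal of $\Omega$ give it an exhaustive increasing filtration.
The quotients are the homogeneous vector bundles on $\Omega$ with fibers $\det\cN\otimes\mathsf D^j\cN$.
Cohomology commutes with increasing unions, and $\hat G$-equivariant cohomology on $\hat G/P$ is $P$-cohomology of the fiber.
Hence $M_\Omega$ is built from the complexes
\[
\RG(P,\ \cC|_\varphi\otimes\det\cN\otimes\mathsf D^j\cN)[-\kappa].
\]

The fiber $\mathcal K|_\varphi$ is the Koszul complex of the linear map $(X,X')\mapsto\varphi X-X'\varphi$.
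The cokernel of this map is $\Hom_1(K,C)$.
Its kernel $Z$ consists of the pairs for which $X$ preserves $K$, $X'$ preserves $I$, and both induce the same representation on $I$.
Thus $H^{-k}(\mathcal K|_\varphi)=\Lambda^k\Hom_1(K,C)^*\otimes\kk[Z]$, where
\[
\kk[Z]=\cO(K)\otimes\cO(I)\otimes\cO(C)\otimes\Sym\big(\Hom_1(I,K)^*\oplus\Hom_1(C,I)^*\big).
\]
Since $\cT_\pi(\bd)$ is a bounded complex of free $\cO(A)$-modules, we may filter $\mathcal K|_\varphi$ by these cohomology modules.

Next we filter $F$ by $y$, and we filter $\kk[Z]$ increasingly by the degree in the last tensor factor.
The group $U$ raises $y$, and it translates the off-diagonal blocks of $X$ and $X'$ by linear functions of the diagonal blocks.
So both filtrations are $P$-stable, and $U$ acts trivially on their quotients.

We must check compatibility with the differential of $\cT$, whose entries lie in $R$.
If $\delta\ne0$, we first filter $\cT$ by its terms, and there is nothing to check.
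If $\delta=0$, the entries are invariant under the scalars of $K$.
These scalars have weight $-1$ on $\Hom_1(I,K)^*$ and weight $0$ on the other coordinates of $Z$.
So on $Z$ the entries do not involve the off-diagonal blocks.
They therefore preserve the filtration and induce the differential of $\cS$.

Finally, if $U$ acts trivially on a bounded complex $\mathcal M$, then
\[
\RG(P,\mathcal M)=\RG(G_\varphi,\RG(U,\kk)\otimes\mathcal M).
\]
The scalars of $K$ and $C$ split $\RG(U,\kk)$ into summands indexed by $(u_1,u_2)$.
Each summand is bounded by \eqref{eq:U}, and we filter it by its cohomology.
\end{proof}

The scalars of $K$ and of $C$ are central in $G_\varphi$.
So a summand of a term of $\cS\otimes E$ can contribute to \eqref{eq:piece} only if both act trivially on it.
Suppose that it comes from a summand $L^x\otimes\cO$ of a term of $\cT$. The two conditions then read
\begin{align}
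k+y&=\kappa+j+f_1+u_1+(d+x)\delta,\label{eq:K}\\
k&=\kappa+j+f_2+u_2-2d\delta.\label{eq:C}
\end{align}

\subsection{Recovering the map}

\begin{claim}\label{cla:cone}
$\RG(G_\pi,\cD\otimes F)$ is built from the complexes $M_\Omega[1]$, where $\Omega$ runs over the orbits with $K\ne0$.
\end{claim}

\begin{proof}
The injective homomorphisms form the open orbit $\Omega_0$.
By the exact triangles of local cohomology, the cone of the restriction map $\RG(\hat G,\cC)\to M_{\Omega_0}$ is built from the remaining $M_\Omega[1]$.
We identify this restriction map.

The scalars of $B$ have weight $-1$ on $H^*$ and on $\Hom_1(A,B)^*$.
They act trivially on the other factors of $\cC$.
Only the part of weight zero has cohomology, and $\cO(B)$ is good. Hence
\[
\RG(\hat G,\cC)=R(B)_{2d}\otimes\RG(G_\pi,\cT_\pi(\bd)\otimes F).
\]

On $\Omega_0$ we have $K=0$, $I=A$, and $C=\bar B$, so $k=\kappa=j=\delta=0$ and $U_1=0$.
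Equation \eqref{eq:C} forces $f_2=u_2=0$.
Thus the inflation map $\RG(G_\varphi,\cS\otimes F)\to M_{\Omega_0}$ is a quasi-isomorphism.
Restriction to the subgroup $G_\varphi$ and to block diagonal $X'$ is a left inverse of it, hence also a quasi-isomorphism.
This restriction identifies $M_{\Omega_0}$ with
\[
R(\bar B)_{2d}\otimes\RG(G_\pi,\cT_\pi(\bd^+)\otimes F).
\]
The composite map evaluates an element of $R(B)_{2d}$ on block diagonal representations $X'=X\oplus\bar X$.
So it is the map induced by $\mu$.
\end{proof}

\subsection{Comparing the weights}

\begin{proof}[Proof of Proposition~\ref{pro:step}]
By Claims~\ref{cla:pieces} and~\ref{cla:cone} it suffices to bound the complexes \eqref{eq:piece} with $K\ne0$.

The module $\Lambda^k\Hom_1(K,C)^*$ is a direct sum of tensor products of modules $\Lambda^i(K_v\otimes C_{v'}^*)$, one for each arrow.
Each of these is good by Lemma~\ref{lem:gfd}(b).
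The two symmetric powers in $E$ are good, and so are $F_y$ and $\det\cN$.
In particular, all factors of $E$ that involve the arrows are good.
To the remaining factors we apply Lemma~\ref{lem:gfd}(a), one vertex at a time.
We have $\dim K_v+\dim I_v\le n$ and $\dim I_v+\dim C_v\le n$, so
\[
\gfd E\le\frac{2(n-1)}{p-1}\,j+\frac{n-2}{p-1}\,(u_1+u_2).
\]
Put $\varepsilon=\frac2{n(3n+1)}$ and $\theta=\frac{1-\varepsilon}3$. The hypothesis $p\ge3n+1$ gives
\begin{equation}\label{eq:theta}
\frac{n-2}{p-1}+\frac2p\le\theta\qquad\text{and}\qquad\frac{2(n-1)}{p-1}\le\frac23.
\end{equation}

Replace $E$ by a good resolution of length $\gfd E$, and filter its terms by dual Weyl modules $F'\otimes F''$ of $G_{\pi'}\times G(C)$.
The $G(C)$-module $\cO(C)\otimes L(C)^{2d}\otimes F''$ is good, so its cohomology is a vector space in degree $0$.
Using \eqref{eq:U} and \eqref{eq:theta}, we find that \eqref{eq:piece} is built from complexes
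\begin{equation}\label{eq:final}
\RG(G_{\pi'},\cT_{\pi'}(\bd')\otimes F')[-q],
\end{equation}
with the differential of $\cT$ omitted if $\delta\neq0$, where
\begin{equation}\label{eq:q}
q\le\kappa-k+\dim U+\tfrac23j+\theta(u_1+u_2).
\end{equation}
Here $F'$ is good, and its size is at most
\begin{equation}\label{eq:size}
w+2(k+\kappa+j+f_1+f_2+u_1+u_2).
\end{equation}
By \eqref{eq:trivial}, the complex \eqref{eq:final} has no cohomology above degree $q$.

We may assume that \eqref{eq:K} and \eqref{eq:C} hold for some $x$ with $0\le x\le3d$, since otherwise \eqref{eq:piece} is zero.
Put $s=N^2+w$ and let $\theta\le\tau\le1-\theta$.
Both equations give an expression for $\kappa-k$.
We take $\tau$ times the first plus $1-\tau$ times the second and substitute into \eqref{eq:q}:
\begin{equation}\label{eq:master}
\begin{split}
q\le s&-\tfrac13j-\tau f_1-(1-\tau)f_2-(\tau-\theta)u_1-(1-\tau-\theta)u_2\\
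&+\delta\big(2d(1-\tau)-\tau(d+x)\big).
\end{split}
\end{equation}

\emph{The case $\delta\ne0$.}
For $\delta>0$ we take $\tau=1-\theta$ and use $x\ge0$. This gives $q\le s-\varepsilon d\delta$.
For $\delta<0$ we take $\tau=\theta$ and use $x\le3d$. This gives $q\le s-2\varepsilon d|\delta|$.
In both cases $q\le-c$, provided that $d\ge d_0:=\lceil(s+c)/\varepsilon\rceil$.

\emph{The case $\delta=0$.}
We take $\tau=\frac12$ and obtain
\[
q\le s-\tfrac16(j+f_1+f_2+u_1+u_2).
\]
If the sum in parentheses exceeds $J:=6(s+c)$, then again $q\le-c$.
Otherwise \eqref{eq:C} gives $k\le N^2+J$, and \eqref{eq:size} is at most $w':=w+4N^2+4J$.

If $I\ne0$, then $(\pi',\bd')$ is a refinement and $q\le s$.
So \eqref{eq:final} has no cohomology above degree $h_{w'}(\cT_{\pi'}(\bd'))+s$.

If $I=0$, then $(\pi',\bd')=(\pi,\bd)$, the group $U$ is trivial, and $f_2=0$.
Now \eqref{eq:C} says that $k=\kappa+j$, and \eqref{eq:q} gives $q\le-j/3\le0$.
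After the shift by $[1]$ in Claim~\ref{cla:cone}, there is no cohomology above degree $h_{w'}(\cT_\pi(\bd))-1$.
\end{proof}

\section{Iterating the step}\label{sec:induction}
Proposition~\ref{pro:step} gains one cohomological degree unless a block is split, and a splitting has at most $N$ blocks.
The proposition requires the degree of the multipliers to be twice the level of the block.
We therefore also use it to lower the levels that are too high.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We use descending induction on $r$ and, for fixed $r$, induction on $c$. Each statement is proved for all $w$.
There is nothing to prove for $r>N$, and the case $c=0$ is \eqref{eq:trivial}.

Let $c\ge1$, and take $s,w',d_0$ from Proposition~\ref{pro:step}.
By induction we can choose $t_1$ and $b_1$ that work for both $(r,c-1,w')$ and $(r+1,c+s,w')$.
Put $t_0=t_1+1$ and $b_0=\max(b_1,d_0)$.
Fix $b\ge b_0$, $0\le x\le b$, and a splitting $\pi$ with $r$ blocks.

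Suppose that $t'\ge t_1$ and that $\bd$ is $t'$-admissible.
Then every level $d_i$ is at least $d_0$, and $\cT^{t'}$ has width at most $3^{t'+1}b\le3d_i$.
The levels of every refinement are again $t'$-admissible.
So Proposition~\ref{pro:step} gives
\begin{equation}\label{eq:cones}
h_w(\cD)\le-c
\end{equation}
for the cone $\cD$ of every map \eqref{eq:mu} formed with $\cT^{t'}$, $\pi$, and $\bd$.

Now let $t\ge t_0$ and let $d_i=3^{a_i}b$ with $a_i\ge t$.
We show that $h_w(\cT^t_\pi(\bd))\le-c$ by induction on $\sum_ia_i$.

First suppose that $a_i=t$ for all $i$, and put $d=3^tb$.
Since $\cT^t=\cE_{2d}\otimes_\cO\cT^{t-1}$, the complex $\cT^t_\pi(\bd)$ is the cone of the multiplication map
\[
R_{2d}\otimes\cT^{t-1}_\pi(d,\ldots,d)\longrightarrow\cT^{t-1}_\pi(3d,\ldots,3d).
\]
This map is a composite of $r$ maps of the form \eqref{eq:mu}.
The $i$th of them has $A=A^i$ and $\bar B=A^{i+1}\oplus\cdots\oplus A^r$, and it raises the $i$th level from $d$ to $3d$.
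All lists of levels that occur are $(t-1)$-admissible, so all $r$ cones satisfy \eqref{eq:cones}.
The cone of a composite is built from the cones of its factors, which gives the desired bound.

Next suppose that $a_i>t$ for some $i$.
Let $\bd^-$ arise from $\bd$ by replacing $d_i$ with $d=d_i/3$. It is still $t$-admissible.
With $A=B=A^i$, the map \eqref{eq:mu} gives an exact triangle
\[
R(A^i)_{2d}\otimes\cT^t_\pi(\bd^-)\longrightarrow\cT^t_\pi(\bd)\longrightarrow\cD .
\]
The bound holds for the left term by induction and for the right term by \eqref{eq:cones}.
So it holds for the middle term.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:quiver}.

\section{The constants}\label{sec:constants}
The arrows of $Q$ enter the estimates only through good modules, and $\sigma$ enters only through the integer $\delta$.
This is why the bounds depend on neither.
The recursion in Section~\ref{sec:induction} computes them from $n$ and $N$. We have not tried to optimize it.

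The full strength of $p>3n$ is used only in the first inequality of \eqref{eq:theta}.
It ensures that both signs of $\delta$ can be handled in \eqref{eq:master} over the whole range $0\le x\le3d$.
Other ratios between the levels might lower the factor $3$ somewhat.
They would not reach $p>n$, because the proof of Lemma~\ref{lem:gfd}(b) and the choice $\tau=\frac12$ both need $p$ to be about $2n$ or larger.

\end{document}
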